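\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\supp{\operatorname{supp}}
\def\ta{\tilde a}
\def\tb{\tilde b}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}
\newcommand{\step}[2]{\medskip\noindent{\it #1 step.} {\sl #2}\par\smallskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[The radar ambiguity problem]{The radar ambiguity problem for Hermite functions and for time-limited signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the radar ambiguity problem for two classical families of signals. First, every Hermite function $P(t)e^{-\pi t^2}$ is determined, up to trivial transformations, by the modulus of its ambiguity function. This proves a conjecture of Bonami, Garrig\'os and Jaming. Second, the same holds for every time-limited signal which has sharp edges and no gap. Away from its two edges, such a signal is only assumed to be square integrable. In both cases uniqueness holds among all functions of $L^2(\R)$, and there is no genericity assumption. We prove both results in the stronger form in which a signal and an unknown window are recovered together from one spectrogram.
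\end{abstract}

\keywords{Radar ambiguity problem; phase retrieval; Hermite functions; windowed Fourier transform; spectrogram}
\subjclass{42B10; 42A85; 94A12}
\maketitle

\section{Introduction and Notations.}

A radar measures only the modulus of the correlation between a signal and its delayed and Doppler shifted echo. For $u,v\in L^2(\R)$, this correlation is the {\it ambiguity function}
$$
A(u,v)(x,y)=\int_{\R}u\left(t+\frac x2\right)\overline{v\left(t-\frac x2\right)}e^{-2i\pi yt}dt .
$$
The function $|A(u,v)|^2$ is also the spectrogram of $u$ with window $v$. The {\it radar ambiguity problem}, which originates in the work of Wilcox \cite{Wi} and Bueckner \cite{Bu}, asks to what extent $|A(u,u)|$ determines $u$. More generally, it asks to what extent $|A(u,v)|$ determines both $u$ and $v$.

We call $(\tilde u,\tilde v)\in L^2(\R)\times L^2(\R)$ a {\it partner} of $(u,v)$ if $|A(\tilde u,\tilde v)|=|A(u,v)|$. Write $Zu(t)=u(-t)$. A partner is {\it trivial} if
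$$
\tilde u(t)=\kappa\, e^{i\omega t}u(t-c),\qquad \tilde v(t)=\kappa' e^{i\omega t}v(t-c)
$$
with $\omega,c\in\R$ and $|\kappa\kappa'|=1$, or if it is obtained in this way from $(Zv,Zu)$. Non-trivial partners do exist, as we recall in Section \ref{examples}. The problem has mainly been studied for two families: Hermite functions and time-limited signals.

Hermite functions, that is, polynomials times a Gaussian, were considered by Bueckner \cite{Bu} and de Buda \cite{dB}. Bonami, Demange and Jaming \cite{BDJ} deduced from their uncertainty principle that the partners of such functions are again Hermite functions, up to a shift in time and frequency. This left the question of which polynomials can occur. For $v=u$, Bonami, Garrig\'os and Jaming \cite{BGJ} proved that almost every Hermite function has only trivial partners, and conjectured that there is no exception (see also the survey \cite{GKR}). Our first theorem proves this conjecture. It also settles, on the line, the problem for pairs which is raised in Section 6 of \cite{BDJ}.

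\begin{theorem}[Hermite functions]\label{thH}
Let $u(t)=P(t)e^{-\alpha t^2}$ and $v(t)=Q(t)e^{-\alpha t^2}$, where $\alpha>0$ and $P,Q$ are non-zero polynomials. Then every partner of $(u,v)$ is trivial.
\end{theorem}

Less is known about time-limited signals, although these are the ones that a radar emits. Jaming \cite{Ja2} described those partners whose ambiguity function has the same complex zeros as that of $u$. Trains of well separated pulses are studied in \cite{BGJ}, where the problem is reduced to a discrete one and many non-trivial partners are constructed. In discrete models, uniqueness is known for generic vectors \cite{BEE,PMSA}. We know of no earlier uniqueness theorem for a general pulse. Our second and main theorem is of this kind. Here $\supp$ denotes the essential support.

\begin{theorem}[Signals with a sharp edge]\label{thP}
Let $u,v\in L^2(\R)$. Assume that, for some $t_0,t_1\in\R$ and $\delta>0$,
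\begin{itemize}
\item[$(i)$] $u$ vanishes on $(-\infty,t_0)$ and $v$ vanishes on $(t_1,+\infty)$;
\item[$(ii)$] $u$ is $C^1$ on $[t_0,t_0+\delta]$, $v$ is $C^1$ on $[t_1-\delta,t_1]$, and $u(t_0)v(t_1)\neq0$;
\item[$(iii)$] the set $(\supp u-t_0)\cup(t_1-\supp v)$ is an interval.
\end{itemize}
Then every partner of $(u,v)$ is trivial.
\end{theorem}

Since $A(u,u)(0,0)=\norm u_2^2$, the case $v=u$ reads as follows.

\begin{corollary}[Time-limited signals]\label{corP}
Let $u\in L^2(\R)$ be supported in $[t_0,t_1]$. Assume that its restriction to this interval is $C^1$ near both endpoints, with $u(t_0)u(t_1)\ne0$. Assume also that there is no subinterval on which both $u(t)$ and $u(t_0+t_1-t)$ vanish a.e. If $\tilde u\in L^2(\R)$ and $|A(\tilde u,\tilde u)|=|A(u,u)|$, then
$$
\tilde u(t)=\kappa\, e^{i\omega t}u(\pm t-c)\qquad\text{with }|\kappa|=1,\quad \omega,c\in\R.
$$
\end{corollary}

The corollary applies to linear and non-linear chirps with a rectangular, Hamming or Kaiser envelope, and to all phase-coded or frequency-coded pulses made of contiguous rectangular chips. As the Fourier transform rotates $|A(u,u)|$, there is an identical statement for band-limited signals. Section \ref{examples} shows that the condition on gaps cannot be removed, and that the absence of gaps is not sufficient by itself.

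The main difficulty in Theorem \ref{thP} is that a partner is only known to be in $L^2$. We find a sum of squares which can be computed from $|A(u,v)|$, and whose smallness forces the partner to have a sharp edge too. This leads to uniqueness near the edge, which is then propagated by a family of Volterra equations.

The plan is the following. Section \ref{prelim} restates the problem in a symmetric form. Theorem \ref{thH} is proved in Section \ref{hermite}, and Theorem \ref{thP} in Sections \ref{local} and \ref{global}. Section \ref{examples} contains examples and the questions that we leave open.

\section{A symmetric form of the problem.}\label{prelim}

From now on we put $a=u$, $b=Zv$, $\ta=\tilde u$, $\tb=Z\tilde v$. A tilde always indicates that a quantity is computed from $(\ta,\tb)$. The trivial transformations are generated by the exchange of $a$ and $b$ and by
$$
(a,b)\mapsto\bigl(\kappa e^{i\omega t}a(t-c),\ \kappa'e^{-i\omega t}b(t+c)\bigr),\qquad|\kappa\kappa'|=1 .
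$$
Let us write
$$
h^a_x(t)=a(t+x)\overline{a(t)}\qquad\text{and}\qquad \Phi_r(s)=a(r-s)b(r+s).
$$
The next lemma is a form of the known expression for the Fourier transform of $|A(u,v)|^2$, used in \cite{Ja1,Jan,BDJ}.

\begin{lemma}\label{lemconv}
If $(\tilde u,\tilde v)$ is a partner of $(u,v)$ then, for every $x\in\R$,
\begin{equation}\label{conv}
h_x^{\ta}*h_x^{\tb}=h_x^a*h_x^b\quad\text{a.e.}
\end{equation}
Equivalently, for every $x$ and almost every $\rho$, with $r=\rho+x$,
\begin{equation}\label{gram}
\langle\tilde\Phi_r,\tilde\Phi_\rho\rangle=\scal{\Phi_r,\Phi_\rho}.
\end{equation}
\end{lemma}

\begin{proof}
For almost every $\xi$, the function $t\mapsto u(t+\xi/2)\overline{v(t-\xi/2)}$ is in $L^2$. Its autocorrelation is the inverse Fourier transform of $|A(u,v)(\xi,\cdot)|^2$, and takes at $x$ the value $(h_x^a*h_x^b)(\xi-x)$. This gives (\ref{conv}) for almost every $x$. It then holds for every $x$, both sides being continuous functions of $x$ with values in $L^1$. Finally, $\scal{\Phi_{\rho+x},\Phi_\rho}=(h_x^a*h_x^b)(2\rho)$.
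\end{proof}

We call a quantity {\it invariant} if it is the same for $(a,b)$ and for $(\ta,\tb)$. We will use two known theorems.

\medskip
\noindent{\bf Theorem A} (Bonami, Demange and Jaming \cite[Section 6]{BDJ}). {\sl Let $u,v\in L^2(\R)$ be non-zero. If $|A(u,v)(x,y)|^2e^{\pi(x^2+y^2)}(1+|x|+|y|)^{-N}$ is integrable for some $N$, then there are $\omega,c\in\R$ such that $u$ and $v$ are both polynomials times $e^{i\omega t}e^{-\pi(t-c)^2}$.}

\medskip
\noindent{\bf Theorem B} (Titchmarsh \cite{Ti}). {\sl If $f,g\in L^1(0,T)$ and $f*g=0$ a.e. on $(0,T)$, then $f=0$ a.e. on $(0,T_1)$ and $g=0$ a.e. on $(0,T_2)$, for some $T_1,T_2\ge0$ with $T_1+T_2= T$.}

\section{Hermite functions.}\label{hermite}

Theorem \ref{thH} follows from a statement on polynomials. For non-zero polynomials $P_1,P_2$, write
$$
P_1(z-t)P_2(z+t)=\sum_kF_k(z)t^k,\qquad
\mathcal K(z,w)=\sum_k\frac{k!}{2^k}F_k(z)\overline{F_k(w)} .
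$$

\begin{proposition}\label{propH}
If $(P_1,P_2)$ and $(\tilde P_1,\tilde P_2)$ have the same kernel $\mathcal K$, then $(\tilde P_1,\tilde P_2)$ is equal to $(\kappa P_1,\kappa'P_2)$ or to $(\kappa P_2,\kappa'P_1)$, with $|\kappa\kappa'|=1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thH}]
By a dilation we may take $\alpha=\pi$. Then $A(u,v)$ is a polynomial times $e^{-\pi(x^2+y^2)/2}$. By Theorem A we may assume, after a trivial transformation, that $\ta$ and $\tb$ are also polynomials times $e^{-\pi t^2}$.

Let $(H_k)$ be the orthonormal basis of Hermite functions. The Bargmann transform maps $H_k$ to $z^k/\sqrt{k!}$, and in two variables it commutes with rotations (see \cite{Fo}). Let $P_1,P_2$ be the transforms of $a,b$. There is thus a finite matrix $C$ such that
\begin{align*}
a\Bigl(\frac{r-s}{\sqrt2}\Bigr)b\Bigl(\frac{r+s}{\sqrt2}\Bigr)&=\sum_{j,k} C_{jk}H_j(r)H_k(s),\\
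P_1\Bigl(\frac{z-t}{\sqrt2}\Bigr)P_2\Bigl(\frac{z+t}{\sqrt2}\Bigr)&=\sum_{j,k} C_{jk}\frac{z^jt^k}{\sqrt{j!\,k!}} .
\end{align*}
By the first formula and (\ref{gram}), $CC^*$ is invariant. By the second one, $CC^*$ determines $\mathcal K$. Proposition \ref{propH} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propH}]
Let $2n$ be the degree of $F_0=P_1P_2$. As $\deg F_k\le 2n-k$, the leading coefficient of $\mathcal K$ in $\overline w$ shows that $\tilde F_0$ is a unimodular multiple of $F_0$. We may assume that $n>0$. Put
$$
e=\frac12\Bigl(\frac{P_2'}{P_2}-\frac{P_1'}{P_1}\Bigr),\qquad q=\frac12\Bigl(\frac{F_0'}{F_0}\Bigr)',\qquad f_k=\frac{F_k}{F_0}.
$$
The function $q$ is invariant, and it is enough to prove that $\tilde e=\pm e$. Assume that this fails.

Taylor's formula gives $\sum f_kt^k=\exp\bigl(2et+qt^2+\frac13e''t^3+\frac1{12}q''t^4+\cdots\bigr)$, so that
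\begin{gather*}
f_1=2e,\qquad f_2=2e^2+q,\qquad f_3=\tfrac43e^3+2eq+\tfrac13e'',\\
f_4=\tfrac23e^4+2e^2q+\tfrac12q^2+\tfrac23ee''+\tfrac1{12}q''.
\end{gather*}
Moreover $f_k(z)=O(z^{-k})$ at infinity. We will expand the invariant
\begin{equation}\label{kernel}
\tfrac12f_1(z)\overline{f_1(w)}+\tfrac12f_2(z)\overline{f_2(w)}+\tfrac34f_3(z)\overline{f_3(w)}+\tfrac32f_4(z)\overline{f_4(w)}+\cdots
\end{equation}
in powers of $1/\overline w$. The hypothesis is preserved when the variable of the four polynomials is translated or rotated. We translate it so that the roots of $F_0$ have sum $0$. Then, at infinity,
$$
q=-nz^{-2}+q_4z^{-4}+\cdots,\qquad e=\varepsilon_1z^{-1}+\varepsilon_2z^{-2}+\cdots,\qquad \varepsilon_1=\tfrac12(\deg P_2-\deg P_1).
$$

\step{First}{The coefficients of order $1$, $2$ and $3$.}
The coefficient of $\overline w^{-1}$ gives $\varepsilon_1e=\tilde\varepsilon_1\tilde e$, hence $\varepsilon_1^2=\tilde\varepsilon_1^2$. Since $\tilde e\ne\pm e$, we get $\varepsilon_1=\tilde\varepsilon_1=0$. So the four polynomials have degree $n$ and, up to $O(z^{-5})$,
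\begin{gather*}
f_1=2\varepsilon_2z^{-2}+2\varepsilon_3z^{-3}+2\varepsilon_4z^{-4},\qquad f_2=-nz^{-2}+(2\varepsilon_2^2+q_4)z^{-4},\\
f_3=-2(n-1)\varepsilon_2z^{-4},\qquad f_4=\tfrac12n(n-1)z^{-4}.
\end{gather*}
Put $m=\overline{\varepsilon_2}/n$. The coefficient of $\overline w^{-2}$ shows that
$$
J=e^2-2me
$$
is invariant. As $J=-2n|m|^2z^{-2}+\cdots$, we have $|m|=|\tilde m|$. Write
$$
e=X+Y,\qquad \tilde e=X-Y,\qquad m=\alpha+\beta,\qquad\tilde m=\alpha-\beta .
$$
The rational functions $X,Y$ are non-zero, have only simple poles and vanish at infinity. The equality $J=\tilde J$ reads
\begin{equation}\label{hyp}
(X-\alpha)(Y-\beta)=\alpha\beta .
\end{equation}
Hence $\alpha\beta\neq0$. Also $\operatorname{Re}(\alpha\overline\beta)=0$, so that, after a rotation, we may assume that
\begin{equation}\label{real}
\alpha\in\R,\qquad\beta\in i\R .
\end{equation}
By (\ref{hyp}), the poles of $Y$ are the zeros of $X-\alpha$. Thus $X$ and $Y$ have no common pole, and they have the same number $\nu$ of poles. The residues of each have sum $0$, so $\nu\ge2$.

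In particular, $e$ and $\tilde e$ are linearly independent. The coefficient of $\overline w^{-3}$ in (\ref{kernel}) is $2\overline{\varepsilon_3}e$, so $\varepsilon_3=\tilde\varepsilon_3=0$. Therefore
\begin{equation}\label{XY}
X=n\alpha z^{-2}+X_4z^{-4}+\cdots,\qquad Y=-n\beta z^{-2}+Y_4z^{-4}+\cdots,
\end{equation}
and the coefficient of $z^{-4}$ in (\ref{hyp}) gives
\begin{equation}\label{X4}
X_4/\alpha+Y_4/\beta=-n^2 .
\end{equation}

Suppose that $\nu=2$. As the residues are real, (\ref{XY}) shows that $X=n\alpha/(z^2-z_1^2)$ with $z_1$ real, and that the poles $\pm z_2$ of $Y$ are imaginary. But $X(z_2)=\alpha$ means that $z_2^2-z_1^2=n$, which is impossible. So $\nu\geq3$.

\step{Second}{The coefficient of order $4$.}
The coefficient of $\overline w^{-4}$ in (\ref{kernel}) is
$$
\overline{\varepsilon_4}f_1+\bigl(n^2m^2+\tfrac12\overline{q_4}\bigr)f_2+\tfrac34n(n-1)(f_4-2mf_3),
$$
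and
$$
\tfrac34(f_4-2mf_3)=\bigl[\tfrac12J^2+\tfrac32qJ+\tfrac14J''+\tfrac38q^2+\tfrac1{16}q''\bigr]-2m^2e^2-\tfrac12e'^2 .
$$
The bracket is invariant. Hence so is
$$
2\overline{\varepsilon_4}\,e+(2nm^2+\overline{q_4})e^2+n^2m^2q-\tfrac12n(n-1)e'^2 .
$$
Put $\Lambda=X'/(X-\alpha)=-Y'/(Y-\beta)$, so that $X'Y'=-\alpha\beta\Lambda^2$. Subtracting the two values of the last invariant and dividing by $4$, we get
\begin{equation}\label{four}
\alpha\beta\Bigl(n^2q+\tfrac12n(n-1)\Lambda^2+2n(X^2+Y^2)\Bigr)+\overline{X_4}\,Y+\overline{Y_4}\,X+KXY=0,
\end{equation}
where $K=2n(\alpha^2+\beta^2)+\overline{q_4}$. This equation is symmetric in $(X,\alpha)$ and $(Y,\beta)$.

\step{Third}{The roots of $F_0$ are simple, and $\nu=n$.}
Let $z_0$ be a root of $F_0$ of multiplicity $k$, and let $l/2$ be the residue of $e$ at $z_0$. Thus $l$ is an integer and $|l|\le k$. The polar part of $q$ at $z_0$ is $-\frac k2(z-z_0)^{-2}$. By (\ref{four}), $z_0$ must be a pole of $X$ or of $Y$, with residue $l/2$. The double pole in (\ref{four}) then gives
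$$
n(k-1)=l^2-1 .
$$
Suppose that $k\geq2$. Then $n(k-1)\le(k-1)(|l|+1)$, that is, $|l|\ge n-1$. The residues of $e$ which have the sign of $l$ add up to at most $n/2$ in absolute value. Consider the one of the two functions $X,Y$ which is regular at $z_0$. Its residues of that sign add up to at most $1/2$ in absolute value. All its residues are non-zero multiples of $1/2$ and their sum is $0$, so it has exactly two poles. This contradicts $\nu\ge3$. So $k=1$, and the $2n$ roots of $F_0$ are shared equally between $X$ and $Y$.

\step{Fourth}{Conclusion.}
At a pole $z_j$ of $X$, write $X=\pm\frac12(z-z_j)^{-1}+c+O(z-z_j)$. Then $Y(z_j)=\beta$, and the residues of $q$, $\Lambda^2$ and $X^2$ are $0$, $\mp4(c-\alpha)$ and $\pm c$. The residue of (\ref{four}) gives
\begin{equation}\label{resX}
4n(n-2)\alpha c=4n(n-1)\alpha^2+\overline{Y_4}/\beta+K .
\end{equation}
Since $n\ge3$, the constant $c$ is the same at the $n$ poles of $X$. It follows that
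$$
2X^2-4cX-\frac12\sum_{j=1}^n\frac1{(z-z_j)^2}
$$
is entire. It vanishes at infinity, so it is zero, and its coefficient of $z^{-2}$ gives $\alpha c=-1/8$. In the same way, $Y$ has the same constant term $c'$ at all its poles, $\beta c'=1/8$, and
\begin{equation}\label{resY}
4n(n-2)\beta c'=4n(n-1)\beta^2+\overline{X_4}/\alpha+K .
\end{equation}
By (\ref{real}) and (\ref{X4}), $\overline{Y_4}/\beta-\overline{X_4}/\alpha=n^2$. Subtracting (\ref{resY}) from (\ref{resX}), we find
$$
-n(n-2)=4n(n-1)(\alpha^2-\beta^2)+n^2 .
$$
Thus $|\alpha|^2+|\beta|^2=\alpha^2-\beta^2=-1/2$, which is absurd.
\end{proof}

The use of the Bargmann transform and the comparison of the highest coefficients come from \cite{BGJ}. Equation (\ref{four}) and the study of its poles allow us to treat all polynomials, and pairs as well.

\section{Uniqueness near the edge.}\label{local}

We turn to Theorem \ref{thP}. Equation (\ref{conv}) is preserved if $a$ and $\ta$ are translated by the same amount or multiplied by the same constant, and likewise for $b$ and $\tb$. Applying also a trivial modulation to $(a,b)$, we may assume that $a,b$ vanish on $(-\infty,0)$, are $C^1$ on $[0,\delta]$, and satisfy
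\begin{equation}\label{normal}
a(0)=b(0)=1,\qquad b'(0)-a'(0)\in\R .
\end{equation}
We take $\delta$ so small that $|a-1|,|b-1|\le1/4$ on $[0,\delta]$, and we will decrease it finitely many times. Constants may depend on the four functions. Condition $(iii)$ is not used in this section.

\begin{proposition}\label{propL}
After a trivial transformation of $(\ta,\tb)$, we have $\ta\tb=ab$ a.e. on $\R$, and $(\ta,\tb)=(a,b)$ a.e. on $(-\infty,\delta)$ for some $\delta>0$.
\end{proposition}

\begin{proof}
For $x=0$, (\ref{conv}) reads
\begin{equation}\label{conv0}
|\ta|^2*|\tb|^2=|a|^2*|b|^2 .
\end{equation}
So $\inf\supp\ta+\inf\supp\tb=0$. After a trivial transformation, both infima are $0$.

\step{First}{An invariant sum of squares.}
Let $f$ be one of the four functions and let $\lambda>0$. For $x\geq0$, put
\begin{gather*}
N_f(\lambda)=\int_0^\infty|f(t)|^2e^{-2\lambda t}dt,\qquad p_f=\frac{N_f(2\lambda)}{N_f(\lambda)},\qquad d\mu(x)=2\lambda e^{-4\lambda x}dx,\\
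\gamma_f(x)=\frac1{N_f(\lambda)}\int_0^\infty f(t+x)\overline{f(t)}e^{-2\lambda t}dt,\\
D_f=\frac1{N_f(\lambda)}\int_0^\infty\!\!\int_0^\infty|f(t+x)-\gamma_f(x)f(t)|^2e^{-2\lambda t}dt\,d\mu(x).
\end{gather*}
Taking Laplace transforms in (\ref{conv}), we see that $p_ap_b$ and $\gamma_a\gamma_b$ are invariant. Since $\iint|f(t+x)|^2e^{-2\lambda t}dt\,d\mu=N_f(\lambda)-N_f(2\lambda)$, we have
\begin{equation}\label{Df}
D_f=1-p_f-\int|\gamma_f|^2d\mu .
\end{equation}
Therefore
\begin{align*}
\mathcal E&=D_a+D_b+(\sqrt{p_a}-\sqrt{p_b})^2+\int(|\gamma_a|-|\gamma_b|)^2d\mu\\
&=2-2\sqrt{p_ap_b}-2\int|\gamma_a\gamma_b|\,d\mu
\end{align*}
is invariant.

Let $\lambda\to+\infty$. We have $\int_0^\infty|a-1|^2e^{-2\lambda t}dt=O(\lambda^{-3})$. Hence $2\lambda N_a(\lambda)=1+O(\lambda^{-1})$, $p_a=\frac12+O(\lambda^{-1})$, and
$$
D_a+\int|\gamma_a-1|^2d\mu=\frac1{N_a(\lambda)}\iint|a(t+x)-a(t)|^2e^{-2\lambda t}dt\,d\mu=O(\lambda^{-2}).
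$$
The same holds for $b$, so $\mathcal E=O(\lambda^{-2})$. Each of the four terms of $\tilde{\mathcal E}$ is then $O(\lambda^{-2})$. As $p_{\ta}p_{\tb}=p_ap_b$, we obtain
\begin{equation}\label{small}
p_f=\tfrac12+O(\lambda^{-1}),\qquad D_f=O(\lambda^{-2})\qquad\text{for }f=\ta,\ \tb .
\end{equation}

\step{Second}{After a trivial transformation, as $\rho\to0$,
\begin{equation}\label{edge}
\frac1\rho\int_0^\rho\bigl(|\ta-1|^2+|\tb-1|^2\bigr)dt=O(\rho^{3/2}).
\end{equation}}
Take $\lambda=2^k$ with $k$ large. Put $f_k(t)=\ta(2^{-k}t)$, $\gamma(x)=\gamma_{\ta}(2^{-k}x)$ and $n_k=\int_0^\infty|f_k|^2e^{-2t}dt$. We have $n_{k+1}/n_k=2p_{\ta}=1+O(2^{-k})$, so $n_k$ has a positive finite limit. Since
$$
(p_{\ta}-e^{-2})n_k\le\int_0^1|f_k|^2\le e^2n_k,
$$
the norm of $f_k$ in $L^2(0,1)$ is bounded above and below.

The function $e^{-x}\gamma(x)$ is the normalized autocorrelation of $e^{-t}f_k(t)$. It is thus of the form $\int e^{i\omega x}d\sigma(\omega)$, with $\sigma$ a probability measure. The $\sigma$-average of
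$$
M(\omega)=\int_0^\infty\gamma(x)e^{-(3+i\omega)x}dx
$$
is $\int_0^\infty|\gamma|^2e^{-4x}dx$, which tends to $1/4$ by (\ref{Df}) and (\ref{small}). Choose $\omega$ such that $M=M(\omega)$ has modulus at least $1/5$, and put
$$
F(t)=\int_0^\infty f_k(t+x)e^{-(3+i\omega)x}dx .
$$
By (\ref{small}) and the Cauchy-Schwarz inequality, $F-Mf_k=O(2^{-k})$ in $L^2(0,1)$. Also $F'=(3+i\omega)F-f_k$. Hence $F'-z_kF=O(2^{-k})$ in $L^2(0,1)$, where $z_k=3+i\omega-1/M$ satisfies $|\operatorname{Re}z_k|\le8$. Solving this differential equation, we get
$$
f_k(t)=\kappa_ke^{z_kt}+O(2^{-k})\quad\text{in }L^2(0,1),
$$
with $|\kappa_k|$ bounded above and below.

Now $f_{k+1}(t)=f_k(t/2)$. With $\zeta=z_{k+1}-z_k/2$, the function $y(t)=(\kappa_{k+1}/\kappa_k)e^{\zeta t}$ is therefore $1+O(2^{-k})$ in $L^2(0,1)$. If $\chi\in C_c^\infty(0,1)$ has integral $1$, then $\zeta\int y\chi=-\int(y-1)\chi'$. So $\zeta=O(2^{-k})$, and then $\kappa_{k+1}/\kappa_k=1+O(2^{-k})$. It follows that $z_k=O(k2^{-k})$ and that $\kappa_k=\kappa+O(2^{-k})$ for some $\kappa\neq0$. Thus $f_k=\kappa+O(k2^{-k})$ in $L^2(0,1)$.

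The same argument gives a limit $\kappa'$ for $\tb$. Integrating (\ref{conv0}) over $(0,\rho)$ and letting $\rho\to0$, we find $|\kappa\kappa'|=1$. Dividing $\ta$ by $\kappa$ and $\tb$ by $\kappa'$ yields (\ref{edge}).

\step{Third}{We have $\ta\tb=ab$, and $|\ta|,|\tb|$ are bounded above and below on $(0,\delta)$.}
The function $\tilde\Phi_\rho$ is supported in $[-\rho,\rho]$, and $\frac1{2\rho}\int_{-\rho}^\rho|\tilde\Phi_\rho-1|\to0$ by (\ref{edge}). The map $s\mapsto\ta(\cdot-s)\tb(\cdot+s)$ is continuous with values in $L^1$. So $\frac1{2\rho}\langle\tilde\Phi_r,\tilde\Phi_\rho\rangle$ tends to $\ta(r)\tb(r)$ in $L^1(dr)$. The same is true for $(a,b)$, and (\ref{gram}) gives $\ta\tb=ab$.

Next, $\norm{\Phi_r-\Phi_{r-h}}_2^2$ is invariant by (\ref{gram}), and is $O(h)$ for $0<h\le r\le\delta/2$. On the other hand,
\begin{multline}\label{incr}
\|\tilde\Phi_r-\tilde\Phi_{r-h}\|_2^2=\int_0^h\Bigl(|\ta(t)|^2|\tb(2r-t)|^2+|\tb(t)|^2|\ta(2r-t)|^2\Bigr)dt\\
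+\int_{|s|<r-h}|\tilde\Phi_r-\tilde\Phi_{r-h}|^2ds .
\end{multline}
By (\ref{edge}), the first integral divided by $h$ tends to $|\ta(2r)|^2+|\tb(2r)|^2$ in $L^1(dr)$. So $\ta$ and $\tb$ are bounded on $(0,\delta)$. The lower bounds follow from $\ta\tb=ab$.

\step{Fourth}{The functions $\ta,\tb$ are continuous on $[0,\delta]$, after a decrease of $\delta$.}
On $[0,\delta]$, let $m=\sqrt{ab}$, with $m(0)=1$, and write
$$
a=m/g,\qquad b=mg,\qquad\ta=m/\tilde g,\qquad\tb=m\tilde g .
$$
The functions $m,g$ are $C^1$, and $|\tilde g|$ is bounded above and below. We integrate the last term of (\ref{incr}) with respect to $r$. Since $m$ is Lipschitz, this gives, for small $h$,
$$
\int_0^{\delta/3}\!\!\int_0^{\delta/3}\Bigl|\frac{\tilde g(t+h)}{\tilde g(t)}-\frac{\tilde g(t'+h)}{\tilde g(t')}\Bigr|^2dt\,dt'=O(h).
$$
So $\tilde g(\cdot+h)=c_h\tilde g+O(h^{1/2})$ in $L^2(0,\delta/3)$, for some constants $c_h$. Integrating against a test function $\chi$ with $\int\tilde g\chi\ne0$, we see that $c_h=1+O(h^{1/2})$. Thus
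\begin{equation}\label{half}
\norm{\tilde g(\cdot+h)-\tilde g}_{L^2(0,\delta/3)}=O(h^{1/2}).
\end{equation}
This still allows jumps, and we have to improve the exponent.

Put $R_r(s)=g(r+s)/g(r-s)$ and $\mathcal J(z)=z+z^{-1}-2=(z-1)^2/z$. For $0<\rho\le r\le\delta/2$, the weight
$$
W(s)=m(r+s)m(r-s)\overline{m(\rho+s)m(\rho-s)}
$$
is even and bounded below in modulus, and $W(s)=W(0)(1+O(\rho))$ for $|s|\le\rho$. Grouping $s$ with $-s$ in (\ref{gram}), we obtain
\begin{equation}\label{key}
\int_0^\rho W\,\mathcal J\bigl(\tilde R_r\overline{\tilde R_\rho}\bigr)ds=\int_0^\rho W\,\mathcal J\bigl(R_r\overline{R_\rho}\bigr)ds .
\end{equation}
Both sides are continuous, so this holds for all such $(r,\rho)$. The right hand side is $O(\rho^3)$.

Fix a small $s_0$, let $I=(3s_0,\delta/4)$, and let $\rho\in[s_0,2s_0]$. Norms are taken in the variable $r\in I$. For $0\le s,s'\le2s_0$, (\ref{half}) and (\ref{edge}) give
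$$
\|\tilde R_r(s)-\tilde R_r(s')\|_{L^2}\le C|s-s'|^{1/2},\qquad\int_0^\rho|\tilde R_\rho-1|^2ds\le C\rho^{5/2},
$$
and $\tilde R_r(0)=1$. On a compact subset of $\C\setminus\{0\}$,
$$
|\mathcal J(z)-\mathcal J(z')|\le C|z-z'|\bigl(|z-1|+|z'-1|\bigr).
$$
So, on the left of (\ref{key}), replacing $\tilde R_\rho$ by $1$ costs $O(\rho^{9/4})$ in $L^1$, and then replacing $W$ by $W(0)$ costs $O(\rho^3)$. Hence
$$
\Bigl\|\int_0^\rho\mathcal J(\tilde R_r(s))\,ds\Bigr\|_{L^1}=O(s_0^{9/4}).
$$
We use this for $\rho=s_0$ and for $\rho=s_0+h$, with $h=s_0^{7/6}$, and subtract:
$$
\|\tilde R_r(s_0)-1\|^2_{L^2}\le C\|\mathcal J(\tilde R_r(s_0))\|_{L^1}\le C\bigl(h^{-1}s_0^{9/4}+(hs_0)^{1/2}\bigr)=O(s_0^{13/12}).
$$
Extend $\tilde g$ by $1$ on the negative half-line, and use (\ref{edge}) for $r\le3s_0$. We have proved that
\begin{equation}\label{better}
\int_{-\infty}^{\delta/5}|\tilde g(t+h)-\tilde g(t)|^2dt=O(h^{13/12})\qquad(h\to0).
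\end{equation}
So $\tilde g\in H^\sigma_{\rm loc}(-\infty,\delta/5)$ for some $\sigma>1/2$. In particular $\tilde g$ is continuous there, and $\tilde g(0)=1$. We replace $\delta$ by $\delta/6$.

\step{Fifth}{After a possible exchange of $\ta$ and $\tb$, we have $|\tilde g|=|g|$ near $0$.}
By (\ref{better}), the last term of (\ref{incr}) is $o(h)$ in $L^1(dr)$, and the same is clear for $(a,b)$. Dividing by $h$, we get $|\ta|^2+|\tb|^2=|a|^2+|b|^2$ on $[0,\delta]$. Together with (\ref{conv0}), this shows that $E=|a|^2-|b|^2$ satisfies
$$
(\tilde E-E)*(\tilde E+E)=0\quad\text{on }(0,\delta).
$$
By Theorem B, one of the two factors vanishes on $(0,\delta/2)$. This proves the claim, and we decrease $\delta$ accordingly.

\step{Sixth}{The phases.}
On $[0,\delta]$, write $g=e^{\ell+i\theta}$ and $\tilde g=e^{\ell+i\tilde\theta}$, with real functions that vanish at $0$. The functions $\ell,\theta$ are $C^1$, $\tilde\theta$ is continuous, and $\theta'(0)=0$ by (\ref{normal}). We have $R_r\overline{R_\rho}=e^{L+i\Theta}$, where
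\begin{align*}
L&=\ell(r+s)-\ell(r-s)+\ell(\rho+s)-\ell(\rho-s)=2s\bigl(\ell'(r)+\ell'(0)\bigr)+o(s),\\
\Theta&=\theta(r+s)-\theta(r-s)-\theta(\rho+s)+\theta(\rho-s)=2s\,\theta'(r)+o(s).
\end{align*}
Here $\rho\to0$, and the estimates are uniform in $0\le s\le\rho\le r\le\delta/2$. Since $\tilde\Theta\to0$ uniformly and $\mathcal J(e^z)\sim z^2$, (\ref{key}) gives
$$
\int_0^\rho(L+i\tilde\Theta)^2ds=\int_0^\rho(L+i\Theta)^2ds+o\Bigl(\rho^3+\int_0^\rho\tilde\Theta^2ds\Bigr).
$$
The real part shows that $\int_0^\rho\tilde\Theta^2=O(\rho^3)$. Therefore
\begin{equation}\label{reim}
\int_0^\rho\tilde\Theta^2ds=\tfrac43\theta'(r)^2\rho^3+o(\rho^3),\qquad\int_0^\rho L(\tilde\Theta-\Theta)\,ds=o(\rho^3).
\end{equation}

The functions $\vartheta_\rho(r)=\frac3{2\rho^3}\int_0^\rho s\bigl(\tilde\theta(r+s)-\tilde\theta(r-s)\bigr)ds$ tend to $\tilde\theta'$ in the sense of distributions on $(0,\delta/2)$. By (\ref{reim}) and the Cauchy-Schwarz inequality,
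$$
|\vartheta_\rho(r)-\vartheta_\rho(\rho)|=\Bigl|\frac3{2\rho^3}\int_0^\rho s\,\tilde\Theta\,ds\Bigr|\le|\theta'(r)|+o(1).
$$
It follows that the numbers $\vartheta_\rho(\rho)$ are bounded and that, if $\omega$ is one of their limit points, $|\tilde\theta'-\omega|\le|\theta'|$. A trivial modulation of $(\ta,\tb)$ leaves $\tilde\Theta$ unchanged and reduces $\omega$ to $0$. So $\tilde\theta$ is Lipschitz, and $\tilde\theta'(t)\to0$ as $t\to0$. Hence $\tilde\Theta=2s\,\tilde\theta'(r)+o(s)$ for almost every $r$, and (\ref{reim}) becomes
\begin{equation}\label{point}
\tilde\theta'^2=\theta'^2,\qquad\bigl(\ell'+\ell'(0)\bigr)(\tilde\theta'-\theta')=0\qquad\text{a.e. on }(0,\delta/2).
\end{equation}
If $\ell'(0)\ne0$, then $\tilde\theta=\theta$ near $0$ and we are done. Two cases remain.

Assume first that $\ell=0$ on $[0,\delta/2]$. We take $r=\rho+h$ in (\ref{key}), divide by $h^2$ and let $h\to0$. This shows that, for small $\rho$,
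$$
\int_0^\rho|m(\rho+s)m(\rho-s)|^2\bigl(\theta'(\rho+s)-\theta'(\rho-s)\bigr)^2ds
$$
is invariant. As $\tilde\theta'^2=\theta'^2$, the function $(|m|^2\theta')*(|m|^2\theta')$ is invariant near $0$. By Theorem B, either $\tilde\theta=\theta$ near $0$ or $\tilde\theta=-\theta$ near $0$. In the second case we exchange $\ta$ and $\tb$.

Assume finally that $\ell'(0)=0$ and that $\ell'(r)\neq0$ for some $r\in(0,\delta/2)$, which we fix. Let $\varphi=(\tilde\theta-\theta)/2$. By (\ref{point}), $\varphi$ is constant near $r$. So, for small $\rho$, (\ref{key}) can be written
$$
\int_0^\rho W\sinh\Bigl(L+\frac i2(\Theta+\tilde\Theta)\Bigr)\sin\bigl(\varphi(\rho+s)-\varphi(\rho-s)\bigr)ds=0 .
$$
We expand the sine and use that $L,\Theta,\tilde\Theta$ are odd in $s$. With $t=2\rho$, $\xi=\rho+s$ and $f=\sin\varphi$, we get
$$
\int_0^tK(t,\xi)f(\xi)\,d\xi=0,\qquad K(t,\xi)=W\sinh\Bigl(L+\frac i2(\Theta+\tilde\Theta)\Bigr)\cos\varphi(t-\xi).
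$$
The kernel $K$ is Lipschitz. Put $c=m(r)^2(\ell'(r)+i\theta'(r))\ne0$. Since $\ell',\theta',\tilde\theta'$ tend to $0$ at the origin,
$$
K(t,t)=ct+o(t),\qquad\partial_tK(t,\xi)=-c+o(1)\qquad(t\to0).
$$
Differentiating the integral equation, we find $t|f(t)|\le\frac32\int_0^t|f|$ on some interval $(0,t_*)$. So the finite number $S=\sup_{0<t<t_*}|f(t)|/t$ satisfies $S\le\frac34S$. Hence $\varphi=0$ near $0$, and the proposition is proved.
\end{proof}

\section{Propagation of uniqueness.}\label{global}

\begin{proof}[Proof of Theorem \ref{thP}]
We normalize $(\ta,\tb)$ as in Proposition \ref{propL}. Let $T>0$ be the supremum of those $t$ such that either $(\ta,\tb)=(a,b)$ on $(0,t)$, or $(\ta,\tb)=(b,a)$ on $(0,t)$. After a possible exchange, $(\ta,\tb)=(a,b)$ on $(0,T)$.

By (\ref{conv0}), $\|\ta\|_2\|\tb\|_2=\|a\|_2\|b\|_2$. So we are done if $T=\infty$, or if $a$ and $b$ vanish beyond $T$. Otherwise, Condition $(iii)$ tells us that
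\begin{equation}\label{nogap}
\text{$|a|+|b|$ does not vanish a.e. on any subinterval of $(0,T)$.}
\end{equation}
We will contradict the maximality of $T$. We may assume that $\delta<T/2$.

\step{First}{Linear equations for $\alpha=\ta-a$ and $\beta=\tb-b$.}
For $0\le x<T$, the functions $\Delta^a_x=h_x^{\ta}-h_x^a$ and $\Delta^b_x=h_x^{\tb}-h_x^b$ vanish on $(-\infty,T-x)$. So (\ref{conv}) gives
\begin{equation}\label{lin}
\Delta_x^a*h_x^b+\Delta^b_x*h_x^a=0\quad\text{on }(-\infty,2(T-x)).
\end{equation}
For small $\tau\ge0$ and $0<\xi<T$, put
$$
p_\tau(\xi)=\overline{a(T+\tau-\xi)}\,b(\xi),\qquad q_\tau(\xi)=\overline{b(T+\tau-\xi)}\,a(\xi).
$$
These functions depend continuously on $\tau$ in $L^1(0,T)$. For $\tau<x<T-\tau$, equation (\ref{lin}) at the point $T+\tau-x$ is
\begin{equation}\label{volt}
\int_0^\tau\Bigl(\alpha(T+\tau-\eta)\overline{b(\eta)}\,p_\tau(x+\eta)+\beta(T+\tau-\eta)\overline{a(\eta)}\,q_\tau(x+\eta)\Bigr)d\eta=0 .
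\end{equation}
By continuity in $L^1(dx)$, this holds for every small $\tau$ and almost every such $x$.

Let $U(\tau)=\int_T^{T+\tau}\alpha$, $V(\tau)=\int_T^{T+\tau}\beta$ and $M(\tau)=\max_{[0,\tau]}(|U|+|V|)$. By maximality of $T$, $M(\tau)>0$ for $\tau>0$. As $M$ is non-decreasing, we reach a contradiction whenever we prove that
\begin{equation}\label{goal}
|U(\tau)|+|V(\tau)|=o(M(\tau))\qquad(\tau\to0).
\end{equation}
For a $C^1$ function $k$,
\begin{equation}\label{parts}
\int_0^\tau\alpha(T+\tau-\eta)k(\eta)\,d\eta=k(0)U(\tau)+\int_0^\tau U(\tau-\eta)k'(\eta)\,d\eta,
\end{equation}
and similarly for $\beta$ and $V$. We multiply (\ref{volt}) by $\chi(x)$, with $\chi\in C_c^\infty(0,T)$, and integrate. The function $\eta\mapsto\int\chi(\xi-\eta)p_\tau(\xi)d\xi$ is bounded in $C^1$ uniformly in $\tau$, and so is its analogue for $q_\tau$. Hence
\begin{equation}\label{first}
U(\tau)\int\chi p_\tau+V(\tau)\int\chi q_\tau=O(\tau M(\tau)).
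\end{equation}

If $p_0$ and $q_0$ are linearly independent, two choices of $\chi$ give (\ref{goal}). So they are dependent. As $q_0(\xi)=\overline{p_0(T-\xi)}$, they have the same norm, and $p_0=\kappa q_0$ for some $\kappa$ of modulus $1$. Writing $w=b/a$ on $[0,\delta]$, we get in particular
\begin{equation}\label{sym}
b(T-\xi)=\kappa\,\overline{w(\xi)}\,a(T-\xi),\qquad0<\xi<\delta .
\end{equation}
By (\ref{nogap}), neither $a$ nor $b$ vanishes a.e. on a subinterval of $(T-\delta,T)$. So $p_0$ does not vanish a.e. on any subinterval of $\Omega=(0,\delta)\cup(T-\delta,T)$.

\step{Second}{We have $a=b$ on $[0,\delta]$.}
By (\ref{sym}),
\begin{equation}\label{ratio}
\kappa q_\tau(\xi)=p_\tau(\xi)\times
\begin{cases}
w(\xi-\tau)/w(\xi)&\text{if }\tau<\xi<\delta,\\[2pt]
\overline{w(T+\tau-\xi)}\big/\,\overline{w(T-\xi)}&\text{if }T-\delta+\tau<\xi<T .
\end{cases}
\end{equation}
Thus $\kappa q_\tau=(1+\tau e_\tau)p_\tau$, where $e_\tau$ converges locally uniformly on $\Omega$ to the continuous function $e_0$ given by
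$$
e_0(\xi)=-(w'/w)(\xi),\qquad e_0(T-\xi)=\overline{(w'/w)(\xi)},\qquad0<\xi<\delta .
$$
Suppose that $w$ is not constant. Since $(w'/w)(0)$ is real by (\ref{normal}), $e_0$ is not constant on $\Omega$. So $p_0$ and $e_0p_0$ are linearly independent on $\Omega$.

First, (\ref{first}) with $\chi\in C_c^\infty(\Omega)$ such that $\int\chi p_0=1$ gives
\begin{equation}\label{comb}
U(\tau)+\overline\kappa V(\tau)=O(\tau M(\tau)).
\end{equation}
Next, choose $\chi\in C_c^\infty(\Omega)$ such that $\int\chi p_0=0$ and $\int\chi e_0p_0=1$. Put
$$
k_1(\eta)=\int\chi(\xi-\eta)p_\tau(\xi)\,d\xi,\qquad k_2(\eta)=\int\chi(\xi-\eta)e_\tau(\xi)p_\tau(\xi)\,d\xi .
$$
On $[0,\tau]$, these functions have bounded derivatives, $k_1=o(1)$ and $k_2=1+o(1)$. Equation (\ref{volt}) gives
\begin{multline*}
\int_0^\tau(\alpha+\overline\kappa\beta)\,k_1\,d\eta+\int_0^\tau\bigl(\alpha\cdot(\overline b-1)+\overline\kappa\beta\cdot(\overline a-1)\bigr)k_1\,d\eta\\
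+\tau\overline\kappa\int_0^\tau\beta\,\overline a\,k_2\,d\eta=0,
\end{multline*}
where $\alpha,\beta$ are evaluated at $T+\tau-\eta$ and the other functions at $\eta$. We apply (\ref{parts}) to each term. The first one is $o(\tau M(\tau))$ by (\ref{comb}). So is the second one, because $(\overline b-1)k_1$ and $(\overline a-1)k_1$ vanish at $0$ and have derivatives $o(1)$. The third one is $\tau\overline\kappa V(\tau)+o(\tau M(\tau))$. Hence $V(\tau)=o(M(\tau))$, and (\ref{comb}) yields (\ref{goal}). This contradiction shows that $w=1$.

\step{Third}{With $\varepsilon=\delta/4$, we have $(\ta,\tb)=(\overline\kappa b,\kappa a)$ on $(T,T+\varepsilon)$.}
For $0\le x\le\delta/2$, the functions $h_x^a$ and $h_x^b$ coincide on $[0,\varepsilon]$ and do not vanish there. By (\ref{lin}) and Theorem B, $\Delta_x^a+\Delta_x^b=0$ on $(-\infty,T-x+\varepsilon)$. Let $f_\pm=a\pm\overline\kappa b$. It follows that
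\begin{equation}\label{rank2}
f_+(t)\overline{f_+(t')}+f_-(t)\overline{f_-(t')}=2\bigl(a(t)\overline{a(t')}+b(t)\overline{b(t')}\bigr)
\end{equation}
is invariant for almost all $t,t'\in(T-\varepsilon,T+\varepsilon)$.

On $(T-\varepsilon,T)$, (\ref{sym}) gives $\tilde f_-=f_-=0$, while $\tilde f_+=f_+=2a$ is not identically zero. Taking $t'$ there, we get $\tilde f_+=f_+$ on $(T,T+\varepsilon)$. On this interval, (\ref{rank2}) then shows that $\tilde f_-$ is a constant multiple of $f_-$, and $\ta\tb=ab$ shows that $\tilde f_-^2=f_-^2$. The maximality of $T$ excludes $\tilde f_-=f_-$. So $\tilde f_-=-f_-$, which is the claim.

\step{Fourth}{Conclusion.}
We now have $\beta=-\kappa\alpha$ on $(T,T+\varepsilon)$, so $\inf\supp\alpha=T$. Fix $\tau\in(0,\varepsilon)$. By (\ref{ratio}), $p_\tau-\kappa q_\tau$ vanishes on $(\tau,\delta)$. Let $G$ be equal to $p_\tau-\kappa q_\tau$ on $(\tau,T)$ and to $0$ elsewhere. Let $F(s)=\alpha(T+s)\overline{a(\tau-s)}$ on $(0,\tau)$, and $F=0$ elsewhere. Equation (\ref{volt}) says that $F*G=0$ on $(2\tau,T)$. This also holds on $(0,2\tau)$, because $2\tau<\delta$. As $\inf\supp F=0$, Theorem B gives $G=0$.

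Letting $\tau$ vary, we obtain
$$
\overline{a(\eta)}\,b(\xi)=\kappa\,\overline{b(\eta)}\,a(\xi)\qquad\text{for a.e. }(\xi,\eta)\in(0,T)^2\text{ with }T<\xi+\eta<T+\varepsilon .
$$
By (\ref{nogap}), $\eta$ can be chosen in any interval so that $(a(\eta),b(\eta))\ne(0,0)$. So each point of $(0,T)$ has a neighborhood on which $(a,b)$ takes its values in a fixed complex line through the origin of $\C^2$. By (\ref{nogap}) again, overlapping neighborhoods have the same line. Since $a=b$ near $0$, we get $a=b$ on $(0,T)$, and $\kappa=1$. The third step now shows that $(\ta,\tb)=(b,a)$ on $(0,T+\varepsilon)$. This contradicts the definition of $T$, and Theorem \ref{thP} is proved.
\end{proof}

\section{Examples and remaining questions.}\label{examples}

Let us first check that gaps produce non-trivial partners, by the mechanism known from \cite{Ja2,BGJ}. Let $\phi(t)=1+t$ on $[0,1/3]$ and $\phi=0$ elsewhere, and let $u(t)=\phi(t)+2\phi(t-1)$. The function $A(u,u)$ is supported in the three disjoint strips $|x-k|\le1/3$, $k=0,\pm1$. On each of them it equals $A(\phi,\phi)(x-k,y)$ times a factor that does not depend on $\phi$. Replacing $\phi(t)$ by $\phi(1/3-t)$ therefore gives a partner $\tilde u$, and $|\tilde u|$ is not a translate of $|u|$ or of $|Zu|$. Yet $u$ satisfies all the assumptions of Corollary \ref{corP} except the one on gaps.

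Smoothness and the absence of zeros are not sufficient either. Let $u(t)=\exp(\pi t/2-e^{2\pi t})$, a Schwartz function of a type considered in \cite{GJM}. Euler's integral gives
$$
A(u,u)(x,y)=\frac1{2\pi}\Gamma\bigl(\tfrac12-iy\bigr)(2\cosh\pi x)^{-\frac12+iy},
$$
so that
$$
|A(u,u)(x,y)|^2=\frac1{8\pi\cosh\pi x\,\cosh\pi y}.
$$
This function is invariant under the rotation of angle $\pi/2$. Hence the Fourier transform $\widehat u(y)=\frac1{2\pi}\Gamma(\frac14-iy)$ is a partner of $u$. It is not trivial, since $|\widehat u|$ is even while $|u|$ has no center of symmetry.

\medskip
\noindent{\it Remark}\,: Two questions remain open. We do not know whether Corollary \ref{corP} extends to signals that tend to $0$ at the endpoints of their support. The invariant $\mathcal E$ is then no longer small. We have also not classified the partners of Hermite functions in several variables. Theorem \ref{thH} fails there, since $u_1\otimes Zu_2$ is a partner of $u_1\otimes u_2$. It is natural to ask whether such tensor products, in suitable symplectic coordinates, account for all non-trivial partners.

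\end{document}
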